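\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Optimal stopping with $f$-expectations:\\ a short proof in the irregular case}
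\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grigorova, Imkeller, Ouknine and Quenez proved that the value of an optimal stopping problem under an $f$-expectation is the solution of a reflected BSDE, for an arbitrary optional pay-off in $\cS^2$, a Lipschitz driver with jumps and a general filtration. We give a short proof of this theorem, including the well-posedness of the reflected BSDE. The reflection is removed by solving an ordinary differential equation path by path. After that, only the monotonicity and the $L^2$-continuity of the $f$-expectation are needed. No It\^o formula for irregular semimartingales is used. The non-linear Mertens decomposition and the comparison theorem for reflected BSDEs follow as corollaries.
\end{abstract}

\section{Introduction}

Under a \emph{linear} expectation, optimal stopping requires no path regularity of the pay-off: every suitably integrable optional process has a Snell envelope (Mertens \cite{Mer}, El Karoui \cite{EK}). This paper concerns the \emph{non-linear} problem
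\begin{equation}\label{value}
V(S):=\esssup_{\tau\in\cT_{S,T}}\cE^f_{S,\tau}(\xi_\tau),
\end{equation}
where $S$ is a stopping time, $\cT_{S,T}$ is the set of stopping times between $S$ and the horizon $T$, and $\cE^f$ is the evaluation generated by a BSDE with Lipschitz driver $f$.

The value \eqref{value} was identified with the solution $Y$ of a reflected BSDE (RBSDE) in \cite{EQ} for continuous $\xi$, in \cite{QS14} for right-continuous $\xi$, and in \cite{GIOOQ} for right-uppersemicontinuous (r.u.s.c.) $\xi$. Grigorova, Imkeller, Ouknine and Quenez \cite[Theorem 10.1]{GIOQ} then removed all regularity assumptions, in a general filtration. Their proof first treats the r.u.s.c.\ case and derives an $\cE^f$-Mertens decomposition from it. It then aggregates the family $(V(S))$, establishes a Tanaka-type formula and a comparison theorem for irregular RBSDEs, and shows that $V$ and $Y$ are both the $\cE^f$-Snell envelope of $\xi$. For irregular RBSDEs in other settings, see \cite{KRS,KR,PR}.

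The closest later work is the preprint of Elmansouri, A.~Ouknine and Y.~Ouknine \cite{EOO}. It works on a Meyer $\sigma$-field, which is more general than our setting, but with drivers $f(t,y,z)$ that have no jump argument. It develops an It\^o--Mertens calculus, building on the Gal'chouk--Lenglart formula, and obtains $Y=V$ from a ``gap formula'' that writes $Y_S-\cE^f_{S,\tau}(\xi_\tau)$ in terms of weighted increments of the reflection.

We prove the theorem of \cite{GIOQ} under its original hypotheses, without any of these tools. Let $K$ be the reflection process and set
\[
R_S(\tau):=(Y_\tau-\xi_\tau)+(K_\tau-K_S)\geq0 .
\]
The argument has two steps.
\begin{enumerate}
\item With the driver frozen along the solution, $Y$ is the value of a linear stopping problem, and $\E[R_S(\tau)]$ is the loss incurred in that problem by stopping at $\tau$. Hence $R_S(\tau_n)\to0$ for some sequence $(\tau_n)$.
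\item Run the equation forward from $Y_S$, with the same martingale part and without reflection. This ordinary differential equation produces a process $X$ with
\[
Y_S=\cE^f_{S,\tau}(X_\tau),\qquad 0\le X_\tau-\xi_\tau\le e^{LT}R_S(\tau),
\]
where $L$ is the Lipschitz constant of $f$.
\end{enumerate}
The monotonicity of $\cE^f$ now gives $V(S)\le Y_S$, and its continuity gives equality.

The construction of $Y$ becomes shorter too. The first step yields the Skorokhod conditions directly, without the penalization argument and the results on the jumps of the Snell envelope used in \cite[Section 3]{GIOQ}. The estimate needed for the fixed point comes from Stieltjes integration by parts. From optimal stopping theory we take only the existence of the linear Snell envelope and its Mertens decomposition. No result of \cite{GIOQ} is used.

Several ingredients have precedents. The forward equation is the wealth equation of non-linear superhedging \cite{EQ}. It is used with the bound $X\ge Y$ in \cite[Section 11.1]{GIOQ} and in \cite{BLO}, where the identity $Y=V$ is an input. Here a matching upper bound on $X-Y$ proves that identity. The idea of controlling the distance to a non-reflected BSDE by the increasing process underlies \cite{EOO} and the representation of second order BSDEs \cite{STZ}. The identity $\inf_{t\ge S}R_S(t)=0$ is the pathwise duality of \cite{DK,Rog}. Our a priori estimate is a form of the classical energy formula for potentials \cite{DM2}; avoiding It\^o's formula in such estimates is also a theme of \cite{PR}.

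Section \ref{s:prel} fixes the notation. Section \ref{s:lin} treats the linear problem, and Section \ref{s:ex} solves the RBSDE. Section \ref{s:main} contains the main theorem, and Section \ref{s:app} two applications. The Appendix proves the standard properties of non-reflected BSDEs in the generality needed here.

\section{Preliminaries}\label{s:prel}

Fix $T>0$ and a probability space with a complete right-continuous filtration $(\cF_t)_{t\in[0,T]}$. Relative to this filtration, $W$ is a Brownian motion and $N$ is a Poisson random measure independent of $W$. The compensator of $N$ is $dt\otimes\nu(de)$, where $\nu$ is a $\sigma$-finite measure on $E=\R^n\setminus\{0\}$, and $\tilde N$ is the compensated measure. The filtration may be larger than the one generated by $W$ and $N$. Relations between processes hold up to indistinguishability, and $\|\cdot\|_2$ is the norm of $L^2(P)$. We use the following spaces.
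\begin{itemize}
\item $L^2_\nu=L^2(E,\nu)$, with scalar product $\langle\cdot,\cdot\rangle_\nu$ and norm $\|\cdot\|_\nu$.
\item $\HH^2$ and $\HH^2_\nu$ consist of the predictable processes that are square-integrable for $dP\otimes dt$ and for $dP\otimes dt\otimes d\nu$, respectively.
\item $\cS^2$ consists of the optional processes $\phi$ with $\phi^*:=\esssup_{\tau\in\cT_{0,T}}|\phi_\tau|\in L^2$. By the section theorem, $\phi^*=\sup_t|\phi_t|$ a.s.
\item $\cM^2$ consists of the c\`adl\`ag square-integrable martingales null at $0$.
\item $\cK^2$ consists of the processes $K_t=A_t+C_{t-}$ with $K_T\in L^2$, where $A$ and $C$ are nondecreasing and right-continuous, $A$ is predictable with $A_0=0$, and $C$ is adapted and purely discontinuous with $C_{0-}=0$ and $C_T=C_{T-}$. Since $\Delta C_t=K_{t+}-K_t$ for $t<T$, the process $K$ determines $A$ and $C$.
\end{itemize}

Each $M\in\cM^2$ has a unique decomposition
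\begin{equation}\label{orth}
M=\int_0^\cdot Z_s\,dW_s+\int_0^\cdot\!\!\int_E k_s(e)\,\tilde N(ds,de)+h,
\end{equation}
where $Z\in\HH^2$, $k\in\HH^2_\nu$, and $h\in\cM^2$ has zero predictable bracket with all integrals of these two kinds \cite[Lemma III.4.24]{JS}. Throughout, $(Z,k)$ denotes the pair attached to $M$, $(Z',k')$ the pair attached to $M'$, and so on.

We also use the projection formulas \cite[VI.57]{DM2}. Let $m$ be a c\`adl\`ag square-integrable martingale, and let $F$ be a c\`adl\`ag adapted process with square-integrable total variation and $F_{0-}=0$. Then
\begin{equation}\label{proj}
\E[m_TF_T]=\E\int_{[0,T]}m_t\,dF_t,
\end{equation}
and $m_t$ may be replaced by $m_{t-}$ if $F$ is predictable and $F_0=0$.

\begin{Definition}[Lipschitz driver]
A \emph{Lipschitz driver} is a real function $f(\omega,t,y,z,k)$ on $\Omega\times[0,T]\times\R^2\times L^2_\nu$, measurable for the product of the predictable and Borel $\sigma$-fields, such that $f(\cdot,0,0,0)\in\HH^2$ and, for some constant $L$, $dP\otimes dt$-a.e.\ and for all arguments,
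\[
|f(t,y,z,k)-f(t,y',z',k')|\le L\big(|y-y'|+|z-z'|+\|k-k'\|_\nu\big).
\]
\end{Definition}

The next condition is Assumption 5.1 of \cite{GIOQ}; see also \cite{Roy,QS13}. Enlarging $L$ if necessary, we use the same constant in it.

\begin{Assumption}\label{A}
There is an $L^2_\nu$-valued map $\theta_t^{y,z,k,k'}(\omega)$, measurable for the product of the predictable and Borel $\sigma$-fields, such that $dP\otimes dt$-a.e.\ and for all $(y,z,k,k')$,
\[
f(t,y,z,k)-f(t,y,z,k')\ge\langle\theta_t^{y,z,k,k'},k-k'\rangle_\nu,\qquad
\|\theta_t^{y,z,k,k'}\|_\nu\le L,\qquad \theta_t^{y,z,k,k'}\ge-1\ \ \nu\text{-a.e.}
\]
\end{Assumption}

Let $S\le\tau$ be stopping times. A process $X\in\cS^2$ \emph{solves the BSDE on $[S,\tau]$} if, for some $M\in\cM^2$,
\[
X_t=X_\tau+\int_t^\tau f(s,X_s,Z_s,k_s)\,ds-(M_\tau-M_t),\qquad S\le t\le\tau .
\]
The following facts are standard. Their proof is recalled in the Appendix, because \cite{Roy,QS13} work in a Brownian--Poisson filtration.

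\begin{Proposition}[Non-reflected BSDEs]\label{p:bsde}
Let $f$ be a Lipschitz driver satisfying Assumption \ref{A}. Every $\zeta\in L^2(\cF_\tau)$ is the terminal value of a solution on $[0,\tau]$. If $X$ and $X'$ solve the BSDE on $[S,\tau]$, then, with $c:=e^{(L+L^2)T}$,
\[
X_\tau\le X'_\tau\ \Longrightarrow\ X_S\le X'_S,\qquad\text{and}\qquad
\|X_S-X'_S\|_2\le c\,\|X_\tau-X'_\tau\|_2 .
\]
\end{Proposition}

Thus $\cE^f_{S,\tau}(X_\tau):=X_S$ defines a nondecreasing $c$-Lipschitz map from $L^2(\cF_\tau)$ to $L^2(\cF_S)$, the \emph{conditional $f$-expectation}. A process $Y\in\cS^2$ is a \emph{strong $\cE^f$-supermartingale} if $Y_S\ge\cE^f_{S,\tau}(Y_\tau)$ a.s.\ for all stopping times $S\le\tau$.

For $\xi\in\cS^2$, let $\overline\xi_t:=\limsup_{s\uparrow t,\,s<t}\xi_s$. This process is predictable \cite[IV.90]{DM1}.

\begin{Definition}[Reflected BSDE]\label{d:rbsde}
A triple $(Y,M,K)\in\cS^2\times\cM^2\times\cK^2$ is a \emph{supersolution} for $f$ if
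\begin{equation}\label{super}
Y_t=Y_0-\int_0^tf(s,Y_s,Z_s,k_s)\,ds-K_t+M_t,\qquad 0\le t\le T.
\end{equation}
It \emph{solves the RBSDE} with parameters $(f,\xi)$ if moreover $Y\ge\xi$, $Y_T=\xi_T$, and the Skorokhod conditions hold:
\begin{equation}\label{sko}
\int_{(0,T]}\one_{\{Y_{t-}>\overline\xi_t\}}\,dA_t=0,\qquad
\int_{[0,T)}\one_{\{Y_t>\xi_t\}}\,dC_t=0\qquad\text{a.s.}
\end{equation}
\end{Definition}

\begin{Remark}
This is Definition 2.3 of \cite{GIOQ}, with $(Z,k,h)$ gathered in $M$ and $(A,C)$ in $K$. There, the conditions on the jumps of $A$ (resp.\ $C$) are stated at each predictable (resp.\ arbitrary) stopping time. The two forms are equivalent, because a sequence of such times exhausts the jumps. The normalization $C_T=C_{T-}$ fixes a quantity that does not enter the equation.
\end{Remark}

\section{The classical optimal stopping problem}\label{s:lin}

Here is all that we need from the linear theory.

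\begin{Proposition}[Snell envelope and Mertens decomposition]\label{p:snell}
Let $\eta\in\cS^2$.
\begin{enumerate}
\item[(i)] There is a strong supermartingale $U\in\cS^2$ with $U\ge\eta$, $U_T=\eta_T$, and $\E[U_S]=\sup_{\tau\in\cT_{S,T}}\E[\eta_\tau]$ for every $S\in\cT_{0,T}$.
\item[(ii)] Every strong supermartingale $U\in\cS^2$ can be written $U=U_0+M-K$ with $M\in\cM^2$ and $K\in\cK^2$.
\end{enumerate}
\end{Proposition}

Both statements are in \cite[Appendix I]{DM2}; see also \cite{Mer,EK}. In (i), $U$ is the Snell envelope. The signed case reduces to the nonnegative one by adding the martingale $\E[\eta^*|\cF_t]$, which also dominates $|U|$. Statement (ii) is Theorem 20 of that appendix, combined with the $L^2$ bound on $K_T$ recalled in \cite[Theorem A.2 and Corollary A.1]{GIOOQ}.

Given a supersolution with $Y\ge\xi$ and a stopping time $S$, we set
\[
R_S(t):=(Y_t-\xi_t)+(K_t-K_S),\qquad S\le t\le T.
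\]
Both terms are nonnegative.

\begin{Lemma}[The RBSDE with a driver process]\label{l:lin}
Let $\xi\in\cS^2$ and $g\in\HH^2$. The RBSDE with parameters $(g,\xi)$ has a solution with the following property:
\begin{equation}\label{regret}
\text{for each $S\in\cT_{0,T}$ there are $\tau_n\in\cT_{S,T}$ such that $R_S(\tau_n)\to0$ a.s.\ and in $L^2$.}
\end{equation}
\end{Lemma}

\begin{proof}
Apply Proposition \ref{p:snell} to $\eta:=\xi+\int_0^\cdot g_s\,ds$, and set $Y:=U-\int_0^\cdot g_s\,ds$. Then $(Y,M,K)$ is a supersolution for $g$, with $Y\ge\xi$ and $Y_T=\xi_T$. For $\tau\in\cT_{S,T}$,
\[
R_S(\tau)=U_S+M_\tau-M_S-\eta_\tau,\qquad\text{so}\qquad \E[R_S(\tau)]=\E[U_S]-\E[\eta_\tau].
\]
The infimum over $\tau$ of the last quantity is $0$. Hence $R_S(\tau_n)\to0$ in $L^1$ for some sequence $(\tau_n)$, and a.s.\ along a subsequence. As $0\le R_S(\tau_n)\le Y^*+\xi^*+K_T\in L^2$, we obtain \eqref{regret}. In particular,
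\begin{equation}\label{inf}
\inf_{t\in[S,T]}R_S(t)=0\quad\text{a.s.}
\end{equation}

\emph{Skorokhod condition for $C$.} We have $R_S(S)=Y_S-\xi_S$, and $R_S(t)\ge\Delta C_S$ for $t>S$. By \eqref{inf}, $(Y_S-\xi_S)\wedge\Delta C_S=0$ a.s., for every stopping time $S$.

\emph{Skorokhod condition for $A$.} Fix $\omega$ such that \eqref{inf} holds for all rational $S=q\in[0,T)$. Suppose that $Y_{t-}>\overline\xi_t$. There are $\varepsilon>0$ and a rational $q\in[0,t)$ such that $Y-\xi\ge\varepsilon$ on $[q,t)$. Then $R_q\ge\varepsilon$ on $[q,t)$ and $R_q\ge A_t-A_q$ on $[t,T]$, so \eqref{inf} forces $A_t=A_q$. Therefore $\{t:Y_{t-}>\overline\xi_t\}$ is covered by the countably many intervals $\{t>q:A_t=A_q\}$, and each of them is $dA$-null.
\end{proof}

\begin{Remark}
The covering by rational intervals is adapted from \cite[Lemma 3.3]{GIOQ}. Combined with \eqref{inf}, it handles the continuous part and the jumps of $A$ at once.
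\end{Remark}

\section{Existence and uniqueness of the solution of the RBSDE}\label{s:ex}

\begin{Lemma}[A priori estimate]\label{l:energy}
Let $(Y,M,K)$ and $(Y',M',K')$ solve the RBSDEs with the same obstacle $\xi$ and with driver processes $g,g'\in\HH^2$. Write $\delta Y:=Y-Y'$, and similarly for the other processes. For every $S\in\cT_{0,T}$,
\begin{equation}\label{energy}
\E[(\delta Y_S)^2]+\E[(\delta M_T-\delta M_S)^2]\le2\,\E\int_S^T\delta Y_t\,\delta g_t\,dt .
\end{equation}
\end{Lemma}

\begin{proof}
For $t\in[S,T]$, set
\[
F_t:=\int_S^t\delta g_s\,ds+\delta A_t-\delta A_S,\qquad G_t:=\delta C_t-\delta C_{S-},\qquad m_t:=\delta Y_S+\delta M_t-\delta M_S,
\]
with $F=G=0$ on $[0,S)$, and let $B_t:=F_t+G_{t-}$. On $[S,T]$ we have $\delta Y=m-B$. Since $\delta Y_T=0$, it follows that $m_T=B_T=F_T+G_T$. For a process $\phi$ with left limits, put
\[
I(\phi):=\int_{(S,T]}\phi_{t-}\,dF_t+\int_{[S,T)}\phi_t\,dG_t .
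\]
Stieltjes integration by parts, applied to $F_T^2$, $F_TG_T$ and $G_T^2$, gives
\[
B_T^2=2I(B)+\sum_t(\Delta F_t)^2+\sum_t(\Delta G_t)^2\ \ge\ 2I(B).
\]
The process $F$ is predictable, $G$ is adapted, and $m$ agrees on $[S,T]$ with the martingale $\E[m_T|\cF_\cdot]$. So \eqref{proj} gives $\E[m_TB_T]=\E[I(m)]$. Consequently,
\[
\E[m_T^2]=\E[2m_TB_T-B_T^2]\le2\,\E[I(m)-I(B)]=2\,\E[I(\delta Y)].
\]
The left-hand side equals that of \eqref{energy}. By \eqref{sko}, we have $Y_-=\overline\xi\le Y'_-$ $dA$-a.e.\ and $Y=\xi\le Y'$ $dC$-a.e., and symmetrically for $A'$ and $C'$. Hence $\delta Y_-\,d(\delta A)\le0$ and $\delta Y\,d(\delta C)\le0$, so that $I(\delta Y)\le\int_S^T\delta Y_t\,\delta g_t\,dt$.
\end{proof}

\begin{Theorem}[Existence and uniqueness]\label{t:ex}
Let $\xi\in\cS^2$ and let $f$ be a Lipschitz driver. The RBSDE with parameters $(f,\xi)$ has a unique solution, and this solution satisfies \eqref{regret}.
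\end{Theorem}

\begin{proof}
For $g=g'$, the estimate \eqref{energy} gives $\delta M=0$ and $\delta Y_S=0$ a.s.\ for every $S$. Then $\delta Y=0$ by the section theorem, and $\delta K=0$ by \eqref{super}. So the solution $(Y^g,M^g,K^g)$ of Lemma \ref{l:lin} is the only one with driver process $g$. Define $\Phi:\HH^2\to\HH^2$ by
\[
\Phi(g)_t:=f(t,Y^g_{t-},Z^g_t,k^g_t).
\]
Each path of a supersolution has at most countably many discontinuities. Hence the solutions with driver $f$ are exactly the triples $(Y^g,M^g,K^g)$ with $\Phi(g)=g$. It remains to show that $\Phi$ is a contraction for an equivalent norm on $\HH^2$.

Let $\beta>1$ and $\|\phi\|_\beta^2:=\E\int_0^Te^{\beta t}|\phi_t|^2dt$, with $\|\cdot\|_\nu$ in place of $|\cdot|$ for elements of $\HH^2_\nu$. By \eqref{orth},
\[
\E[(\delta M_T-\delta M_t)^2]\ge\E\int_t^T\big(|\delta Z_s|^2+\|\delta k_s\|_\nu^2\big)ds .
\]
Integrate \eqref{energy}, taken at $S=t$, against $\beta e^{\beta t}dt$, and add \eqref{energy} taken at $S=0$. Fubini's theorem gives
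\[
\beta\|\delta Y\|_\beta^2+\|\delta Z\|_\beta^2+\|\delta k\|_\beta^2\le2\|\delta Y\|_\beta\|\delta g\|_\beta\le(\beta-1)\|\delta Y\|_\beta^2+\frac{\|\delta g\|_\beta^2}{\beta-1}.
\]
Therefore
\[
\|\Phi(g)-\Phi(g')\|_\beta^2\le3L^2\big(\|\delta Y\|_\beta^2+\|\delta Z\|_\beta^2+\|\delta k\|_\beta^2\big)\le\frac{3L^2}{\beta-1}\,\|g-g'\|_\beta^2,
\]
and we take $\beta=3L^2+2$.
\end{proof}

\section{Characterization of the value process in terms of the RBSDE}\label{s:main}

From now on, $f$ is a Lipschitz driver satisfying Assumption \ref{A}. The next lemma is the key step.

\begin{Lemma}[Removing the reflection]\label{l:key}
Let $(Y,M,K)$ be a supersolution for $f$, and let $S\in\cT_{0,T}$. There is $X\in\cS^2$ such that, for every $\tau\in\cT_{S,T}$,
\begin{equation}\label{key}
Y_S=\cE^f_{S,\tau}(X_\tau)\qquad\text{and}\qquad 0\le X_\tau-Y_\tau\le e^{LT}(K_\tau-K_S)\quad\text{a.s.}
\end{equation}
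In particular, $Y$ is a strong $\cE^f$-supermartingale.
\end{Lemma}

\begin{proof}
Keep $M$, $Z$ and $k$ fixed. Set $X:=0$ on $[0,S)$ and solve, for almost every $\omega$,
\begin{equation}\label{forward}
X_t=Y_S-\int_S^tf(s,X_s,Z_s,k_s)\,ds+M_t-M_S,\qquad S\le t\le T.
\end{equation}
This is an ordinary integral equation with a Lipschitz coefficient. Its Picard iterates are adapted and c\`adl\`ag and converge uniformly, so $X$ is adapted and c\`adl\`ag.

Let $D:=X-Y$ on $[S,T]$. Subtracting \eqref{super} from \eqref{forward}, we get
\[
D_t=\int_S^ta_sD_s\,ds+K_t-K_S,\qquad
a_s:=\frac{f(s,Y_s,Z_s,k_s)-f(s,X_s,Z_s,k_s)}{D_s}\one_{\{D_s\ne0\}},
\]
and $|a_s|\le L$ for a.e.\ $s$. By Gronwall's lemma, this linear equation has only one bounded solution. By Fubini's theorem, that solution is
\[
D_t=\int_{(S,t]}e^{\int_s^ta_r\,dr}\,dA_s+\int_{[S,t)}e^{\int_s^ta_r\,dr}\,dC_s .
\]
Hence $0\le D_t\le e^{LT}(K_t-K_S)$, which also shows that $X\in\cS^2$.

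By \eqref{forward}, $X$ solves the BSDE on $[S,\tau]$ for every $\tau\in\cT_{S,T}$. Thus $\cE^f_{S,\tau}(X_\tau)=X_S=Y_S$. Finally, $X_\tau\ge Y_\tau$ and monotonicity give $Y_S\ge\cE^f_{S,\tau}(Y_\tau)$.
\end{proof}

We can now prove Theorem 10.1 of \cite{GIOQ}, together with the aggregation and Snell characterizations (Theorems 8.2 and 9.2 there).

\begin{Theorem}[Characterization of the value process]\label{t:main}
Let $\xi\in\cS^2$ and let $f$ be a Lipschitz driver satisfying Assumption \ref{A}. Let $(Y,M,K)$ be the solution of the RBSDE with parameters $(f,\xi)$. Then, for every $S\in\cT_{0,T}$,
\[
Y_S=V(S)=\esssup_{\tau\in\cT_{S,T}}\cE^f_{S,\tau}(\xi_\tau)\quad\text{a.s.}
\]
The process $Y$ is the unique optional process aggregating the family $(V(S))$. It is r.u.s.c., and it is the smallest strong $\cE^f$-supermartingale that dominates $\xi$.
\end{Theorem}

\begin{proof}
Fix $S$ and take $X$ from Lemma \ref{l:key}. Since $Y\ge\xi$, we have, for all $\tau\in\cT_{S,T}$,
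\[
Y_S=\cE^f_{S,\tau}(X_\tau),\qquad 0\le X_\tau-\xi_\tau\le e^{LT}R_S(\tau).
\]
By monotonicity, $Y_S\ge\cE^f_{S,\tau}(\xi_\tau)$, and so $Y_S\ge V(S)$. By the Lipschitz property of $\cE^f$, the stopping times of \eqref{regret} satisfy
\[
\big\|Y_S-\cE^f_{S,\tau_n}(\xi_{\tau_n})\big\|_2\le c\,e^{LT}\|R_S(\tau_n)\|_2\longrightarrow0 .
\]
Since $\cE^f_{S,\tau_n}(\xi_{\tau_n})\le V(S)$ for all $n$, it follows that $Y_S\le V(S)$.

Uniqueness of the aggregating process follows from the section theorem. The process $Y$ is r.u.s.c.\ because $Y_t-Y_{t+}=\Delta C_t\ge0$, and it is a strong $\cE^f$-supermartingale by Lemma \ref{l:key}. If $Y'\ge\xi$ is another one, then
\[
Y'_S\ge\cE^f_{S,\tau}(Y'_\tau)\ge\cE^f_{S,\tau}(\xi_\tau)\qquad\text{for all }\tau\in\cT_{S,T}.
\]
Hence $Y'_S\ge V(S)=Y_S$ a.s.\ for every $S$, and $Y'\ge Y$ by the section theorem.
\end{proof}

\begin{Remark}
In the r.u.s.c.\ case one stops at $\inf\{t\ge S:Y_t\le\xi_t+\varepsilon\}$. At that time $K$ has not moved and $Y-\xi\le\varepsilon$. For irregular $\xi$, no stopping time need have both properties. Take $f=0$, $T=1$, $S=0$ and $\xi_t=(1-t)\one_{\{t>0\}}$. Then $Y_t=1-t$ and $K_t=t$, so $K_\tau=0$ forces $\tau=0$, where $Y-\xi=1$. However, $R_0(1/n)=1/n$. The proof above succeeds because it allows $K$ to move a little.
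\end{Remark}

\section{Applications of Theorem \ref{t:main}}\label{s:app}

The two results below are Theorems 7.1 and 9.1 of \cite{GIOQ}, where they are steps towards the main theorem. For earlier versions of the first one, see \cite{BPT,GIOOQ}.

\begin{Corollary}[$\cE^f$-Mertens decomposition]
A process $Y\in\cS^2$ is a strong $\cE^f$-supermartingale if and only if $(Y,M,K)$ is a supersolution for some $(M,K)\in\cM^2\times\cK^2$. This pair is unique.
\end{Corollary}

\begin{proof}
Sufficiency is Lemma \ref{l:key}. Conversely, a strong $\cE^f$-supermartingale $Y$ is the smallest one that dominates $Y$. By Theorem \ref{t:main}, it is the first component of the solution of the RBSDE with obstacle $Y$. Every supersolution $(Y,M,K)$ solves that RBSDE, so uniqueness follows from Theorem \ref{t:ex}.
\end{proof}

\begin{Corollary}[Comparison]
Let $(Y,M,K)$ and $(Y',M',K')$ solve the RBSDEs with parameters $(f,\xi)$ and $(f',\xi')$, where $f'$ is any Lipschitz driver. If $\xi\le\xi'$ and $\varphi_t:=(f'-f)(t,Y'_t,Z'_t,k'_t)\ge0$ $dP\otimes dt$-a.e., then $Y\le Y'$.
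\end{Corollary}

\begin{proof}
The triple $(Y',M',K'+\int_0^\cdot\varphi_s\,ds)$ is a supersolution for $f$. So $Y'$ is a strong $\cE^f$-supermartingale that dominates $\xi$, and Theorem \ref{t:main} applies.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{p:bsde}]
\emph{Existence.} Repeat the fixed point argument of Theorem \ref{t:ex} with the driver $f\one_{[0,\tau]}$, with $K^g:=0$, and with $Y^g_t:=\E[\zeta+\int_t^Tg_s\,ds\,|\,\cF_t]$. The proof of \eqref{energy} applies with $\delta A=\delta C=0$. The resulting process equals $\zeta$ at time $\tau$.

\emph{Monotonicity and continuity.} We follow the usual linearization \cite{Roy,QS13}. Let $\delta X:=X-X'$, and similarly for the other processes. On $(S,\tau]$, Assumption \ref{A} gives
\[
\langle\theta^{X'_-,Z',k,k'},\delta k\rangle_\nu\le f(\cdot,X'_-,Z',k)-f(\cdot,X'_-,Z',k')\le\langle\theta^{X'_-,Z',k',k},\delta k\rangle_\nu .
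\]
So the middle term equals $\langle\gamma,\delta k\rangle_\nu$, where $\gamma$ is a predictable convex combination of the two values of $\theta$. Taking difference quotients in $y$ and $z$, we obtain, $dP\otimes dt$-a.e.\ on $(S,\tau]$,
\[
f(\cdot,X,Z,k)-f(\cdot,X',Z',k')=a\,\delta X+b\,\delta Z+\langle\gamma,\delta k\rangle_\nu .
\]
Here $a,b,\gamma$ are predictable, are set to $0$ outside $(S,\tau]$, and satisfy $|a|,|b|,\|\gamma\|_\nu\le L$ and $\gamma\ge-1$.

Let $\mu:=\int_0^\cdot b\,dW+\int_0^\cdot\!\int_E\gamma\,d\tilde N$, and let $\Gamma=1+\int_0^\cdot\Gamma_-\,d\mu$ be its stochastic exponential. Then $\Gamma_S=1$, and $\Gamma\ge0$ because $\Delta\mu\ge-1$. The bracket $\langle\mu\rangle$ is continuous and at most $2L^2T$, and $\Gamma^2e^{-\langle\mu\rangle}$ is a nonnegative local martingale. Hence $\Gamma$ is a square-integrable martingale and $\E[\Gamma_\tau^2|\cF_S]\le e^{2L^2T}$.

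Put $\Lambda:=\exp(\int_0^\cdot a_s\,ds)$ and $m:=\int_0^\cdot\one_{(S,\tau]}\Lambda\,d(\delta M)\in\cM^2$. By \eqref{orth}, $d\langle\delta M,\mu\rangle=(b\,\delta Z+\langle\gamma,\delta k\rangle_\nu)\,dt$. Integration by parts therefore gives
\[
\Lambda_\tau\,\delta X_\tau=\delta X_S+m_\tau-\langle m,\mu\rangle_\tau .
\]
Moreover,
\[
\E[\Gamma_\tau m_\tau|\cF_S]=\E\Big[\int_S^\tau\Gamma_{t-}\,d\langle m,\mu\rangle_t\,\Big|\,\cF_S\Big]=\E[\Gamma_\tau\langle m,\mu\rangle_\tau|\cF_S].
\]
The first equality holds because $d\langle\Gamma,m\rangle=\Gamma_-\,d\langle\mu,m\rangle$. The second is \eqref{proj}, applied to the predictable processes $\one_H\langle m,\mu\rangle$ with $H\in\cF_S$. We conclude that
\[
\delta X_S=\E[\Gamma_\tau\Lambda_\tau\,\delta X_\tau\,|\,\cF_S].
\]
Monotonicity follows from $\Gamma_\tau\Lambda_\tau\ge0$. The $L^2$ bound follows from $\Lambda_\tau\le e^{LT}$ and the conditional Cauchy--Schwarz inequality.
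\end{proof}

\end{document}
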